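\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate,booktabs}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rems}[thm]{Remarks}

\begin{document}

\title{Patterns in fractal percolation via matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shmerkin and Suomala found the dimension thresholds above which fractal percolation contains a homothetic copy of every $m$-point set, all small distances and volumes, all angles, and several other families of configurations. We give a short, self-contained proof of their theorem, including its sharpness. Instead of estimating the dependencies in Cartesian powers of the percolation set, we follow only tuples of cubes that have no cube in common, and show that a population of such tuples doubles in a bounded number of generations. All the cases follow from one rank criterion, which also gives the thresholds for congruent and similar simplices in every dimension.
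\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and summary of main results}

\subsection{Introduction}

How large must a subset of $\R^d$ be in order to contain a prescribed finite pattern? Positive Lebesgue measure guarantees homothetic copies of all finite sets. Hausdorff dimension does not settle the question: a set of dimension zero may contain all these copies \cite{DMT}, while a set of full dimension may avoid three-term progressions on the line \cite{Keleti}, or equilateral triangles in the plane \cite{Maga}.

For random sets there are sharp answers. Falconer and Grimmett \cite{FG} found intervals in the coordinate projections of fractal percolation, and Dekking and Simon \cite{DS} found them in the difference of two independent copies. Rams and Simon treated projections in all directions \cite{RS15}, as well as distance sets and sums of several copies \cite{RS14}. Shmerkin and Suomala \cite{SS} then determined the thresholds for eight classes of configurations. The main difficulty in their theorem is that uncountably many configurations must occur in the same realization. They overcome it by proving that the mass of the intersection of a product of percolation measures with an algebraic variety is H\"older continuous in the variety. This rests on a theory of weakly dependent martingales, and on uniform upper bounds for slices, proved by a joint induction on the scale and on the number of factors.

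The purpose of this paper is to prove their theorem by a direct branching argument, with no measures, no upper bounds for random slices and no induction on the number of points.

\subsection{Summary of results}

Fix $d\in\N$ and $2^{-d}<p<1$. Declare each closed dyadic subcube of $[0,1]^d$ of level $n\ge1$ (that is, of side $2^{-n}$) \emph{open} with probability $p$, independently. A cube is \emph{retained} if it and all its ancestors of positive level are open. Let $A_n$ be the union of the retained cubes of level $n$. The fractal percolation set is $A=\bigcap_n A_n$. Almost surely on $A\ne\varnothing$, its dimension is
\[
s=d+\log_2p\in(0,d).
\]
The following is \cite[Theorem 1.1]{SS}.

\begin{thm}\label{thm:patterns}
Among the statements below, \textup{(2)} and \textup{(5)} hold with positive probability, and the rest hold almost surely on $A\neq\varnothing$.
\begin{enumerate}
\item For $m\ge2$ and $s>d-(d+1)/m$, every $m$-point subset of $\R^d$ has a homothetic copy in $A$.
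\item For $m\ge2$, $s>d-d/m$ and given distinct $a_1,\dots,a_m\in(0,1]^d$, every $m$-tuple in some neighbourhood of $(a_1,\dots,a_m)$ has a translate in $A$.
\item For $d\ge2$ and $s>1/2$, the distances between points of $A$ cover some interval $(0,\e)$.
\item For $s>1/(d+1)$, the volumes of the $d$-simplices with vertices in $A$ cover some interval $(0,\e)$.
\item For $d=2$, $s>1$ and given distinct $a_1,a_2,a_3\in(0,1)^2$, every triple in some neighbourhood of $(a_1,a_2,a_3)$ has an isometric copy in $A$.
\item For $d\ge2$ and $s>1/3$, every angle in $(0,\pi)$ is formed by three points of $A$.
\item For $d\ge2$ and $s>2/3$, the vertex set of every non-degenerate triangle has a similar copy in $A$.
\item For $d=2$, $m\ge3$ and $s>2-4/m$, every $m$-point subset of $\R^2$ has a similar copy in $A$.
\end{enumerate}
In each case, if $s$ is at most the stated threshold, then each fixed configuration of the class is almost surely absent from $A$. Moreover, any deterministic set with the stated property has packing dimension at least the threshold.
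\end{thm}

We obtain all eight statements from one criterion. Let $\Omega\subset(\R^d)^m$ be an open set of $m$-tuples of distinct points, and let $Y$ be a smooth manifold of dimension $q$. We call a $C^1$ submersion $F\colon\Omega\to Y$ a \emph{configuration map} if $\Omega$ and $F$ are invariant under translating all $m$ points by the same vector. For $E\subset\R^d$ we write
\[
F[E]=F(E^m\cap\Omega)
\]
for the set of configurations that occur in $E$. For $I\subset[m]=\{1,\dots,m\}$, let $\pi_I(x_1,\dots,x_m)=(x_i)_{i\in I}$.

\begin{thm}\label{thm:criterion}
Let $F$ be a configuration map, let $a\in\Omega\cap(0,1)^{md}$, and put $V=\ker DF(a)$. Suppose that
\begin{equation}\label{eq:rank}
\dim\pi_I(V)>(d-s)|I|\quad\text{for all non-empty }I\subset[m].
\end{equation}
Then there is a neighbourhood $U$ of $F(a)$ such that $U\subset F[A]$ on an event of positive probability.
\end{thm}

For $I=[m]$, condition \eqref{eq:rank} reads $s>q/m$. In the eight classes this implies the other inequalities, and $q/m$ is the threshold.

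\begin{rems}
\begin{enumerate}[(i)]
\item Theorem \ref{thm:criterion} replaces the transversality assumptions of \cite{SS} by \eqref{eq:rank}. Thus patterns whose points share a coordinate need no separate treatment, and neither do collinear points in (5) and (8). The criterion also covers simplices in higher dimensions, where those assumptions fail \cite[Remark 6.13]{SS}; see Corollary \ref{cor:simplices}.
\item The example of sharpness in the statement of \cite[Theorem 1.1]{SS} refers to similar copies. Homothetic copies are meant, as in \cite[Corollary 5.14]{SS}.
\item The H\"older continuity in \cite{SS} is of independent interest, and is also used there to study the dimension of the set of copies and patterns in subsets of positive measure. We do not reprove those further results.
\end{enumerate}
\end{rems}

\subsection{General strategy}

Fix a configuration $t$, and consider the $m$-tuples of retained cubes which realize $t$ approximately. They reproduce from one scale to the next, but not independently, because two tuples may share a cube. We therefore keep only a \emph{matching}, that is, a family of tuples with no cube in common. Members of a matching reproduce independently, and if we select a matching among the descendants of each member, the union is again a matching.

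Most tuples are lost in this way, but all we need is growth at some exponential rate. Proposition \ref{prop:affine} shows that, after a fixed number $L$ of generations, the descendants of one tuple contain a matching of expected size at least $3$. As $L$ is fixed, we may replace $F$ by its derivative here. By Hoeffding's inequality, a matching of size $N$ then produces one of size $2N$, except with probability $e^{-cN}$. These probabilities decay doubly exponentially in the scale, while only exponentially many values of $t$ can be distinguished at each scale. A union bound finishes the proof.

The combination of exponential growth, large deviations and a union bound is due to Falconer and Grimmett \cite{FG}. Dekking and Simon \cite{DS} applied it to products of two sets, where they also extract independent subfamilies and use squares with no common projection. Working with blocks of generations, central parts of cubes and nets of parameters follows Rams and Simon \cite{RS15}, and is related to the recurrent compact sets of Moreira and Yoccoz \cite{MY}. What we add is the use of a largest matching as the population, together with the lower bound for its size. That bound combines the Caro--Wei inequality (see \cite{AS}) with a correlation sum of the type found in second moment arguments such as \cite[Lemma 5.7]{SS}. A rank condition of the form \eqref{eq:rank}, with $s=2$, appears in the work of Kosenko, Medina and Yavicoli \cite{KMY}, where it decides whether the Brownian trace contains at least one member of a given family. The auxiliary Lemma \ref{lem:0-1} and Proposition \ref{prop:sharp} follow the ideas of \cite[Lemma 3.1, Propositions 5.12 and 5.13]{SS}, and are proved here in full.

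\section{Notation}

We put $M=md$ and $\alpha=d-s$, so that $p=2^{-\alpha}$. Points of $\R^M=(\R^d)^m$ are written $x=(x_1,\dots,x_m)$, and $\one\in\R^M$ is the vector all of whose coordinates equal $1$. We use the maximum norm $|\cdot|$ on $\R^M$, with closed balls $B(x,r)$. The Euclidean norm is $|\cdot|_2$. For a finite set, $|\cdot|$ denotes cardinality. The letters $c,C$ stand for positive constants whose values may change.

A \emph{box} of level $n$ is a product $Q=Q_1\times\dots\times Q_m$ of dyadic subcubes of $[0,1]^d$ of level $n$, called its \emph{factors}. It is \emph{retained} if all its factors are, so the union of the retained boxes of level $n$ is $A_n^m$. Two boxes of the same level \emph{clash} if they have a factor in common. A \emph{matching} is a family of boxes of the same level, no two of which clash.

\section{Preliminaries on fractal percolation}

Let $\BB_n$ be the $\sigma$-algebra generated by the states of the cubes of level at most $n$. Given $\BB_n$, the processes below the retained cubes of level $n$ are, after rescaling, independent copies of the whole process. Their limit sets are subsets of $A$.

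The number $N_n$ of retained cubes of level $n$ is a Galton--Watson process with bounded offspring and mean $2^s>1$. By the Kesten--Stigum theorem \cite[\S12.2]{LP}, $2^{-sn}N_n$ has a positive limit almost surely on $A\ne\varnothing$.

\begin{lemma}\label{lem:0-1}
Let $\fC$ be an event of positive probability. Almost surely on $A\ne\varnothing$, for every large $n$ there is a retained cube of level $n$ below which the rescaled process belongs to $\fC$.
\end{lemma}

\begin{proof}
The probability that $N_n\ge n$ and there is no such cube is at most $(1-\PP(\fC))^n$, which is summable. Almost surely on $A\neq\varnothing$ we have $N_n\ge n$ for all large $n$. Now apply the Borel--Cantelli lemma.
\end{proof}

We will also use Hoeffding's inequality \cite[Theorem 2]{Hoeffding}: if $S$ is a sum of $N$ independent random variables with values in $[0,b]$, then
\begin{equation}\label{eq:hoeffding}
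\PP(S\le\EE S-u)\le\exp\bigl(-2u^2/(Nb^2)\bigr)\quad\text{for all }u>0.
\end{equation}

\section{Affine intersections and matchings}

A plane that only grazes a box meets few of its sub-boxes, so we work with points that stay away from the grid. Put $\tau=1/(4M)$. We say that $x\in\R^M$ is \emph{$n$-deep} if each of its coordinates is at distance at least $\tau2^{-n}$ from $2^{-n}\Z$.

\begin{lemma}\label{lem:deep}
For all $x\in\R^M$ and $n\ge0$ there is $\theta\in[0,2^{-n}]$ such that $x+\theta\one$ is $n$-deep.
\end{lemma}

\begin{proof}
Each of the $M$ coordinates excludes a proportion $2\tau$ of the values of $\theta$, and $2\tau M<1$.
\end{proof}

The next proposition is the only step in the proof of Theorem \ref{thm:criterion} that uses the rank condition.

\begin{prop}\label{prop:affine}
Let $V\subset\R^M$ be a linear subspace which contains $\one$ and satisfies \eqref{eq:rank}. There is $L\in\N$ with the following property.

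Let $Q$ be a box of level $n$ with distinct factors, and suppose that $B(y,\tau2^{-n-1})\subset Q$. Let $\cR=\cR(Q,y)$ be the family of boxes of level $n+L$ in $Q$ which contain an $(n+L)$-deep point of $y+V$. Let $X=X(Q,y)$ be the largest size of a matching of retained members of $\cR$. Then
\[
\EE(X\mid Q\text{ is retained})\ge3.
\]
\end{prop}

\begin{proof}
Write $k=\dim V$ and
\[
\delta=\min_{I\ne\varnothing}\bigl(\dim\pi_I(V)-\alpha|I|\bigr)>0.
\]
After conditioning and rescaling, we may assume that $n=0$, that $Q=[0,1]^M$, and that the $m$ factors are governed by $m$ independent percolations. Boxes $R,R'$ now clash when $R_i=R_i'$ for some $i$. We take $2^{-L}\le\tau/4$. Constants will not depend on $y$ or $L$.

\emph{Step 1: there are many boxes.} Choose at least $c2^{kL}$ points in $(y+V)\cap B(y,\tau/4)$ at mutual distances at least $3\cdot2^{-L}$. Move each of them to an $L$-deep point by Lemma \ref{lem:deep}. The new points lie in $(y+V)\cap Q$ and are at least $2\cdot 2^{-L}$ apart, so they belong to different boxes. Each box is retained with probability $2^{-m\alpha L}$, and hence
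\begin{equation}\label{eq:many}
\sum_{R\in\cR}\PP(R\text{ is retained})\ge c\,2^{(k-m\alpha)L}.
\end{equation}

\emph{Step 2: there are few clashes.} For $R\in\cR$, let $\deg R$ be the number of retained members of $\cR$ that clash with $R$, including $R$ itself if it is retained. We claim that
\begin{equation}\label{eq:few}
\EE(\deg R\mid R\text{ is retained})\le C(L+1)^m\,2^{(k-m\alpha-\delta)L}.
\end{equation}
Given $R'\in\cR$, let $\ell_i\in\{0,\dots,L\}$ be the level of the smallest dyadic cube containing $R_i$ and $R_i'$. Then
\begin{equation}\label{eq:conditional}
\PP(R'\text{ is retained}\mid R\text{ is retained})=2^{-\alpha\sum_i(L-\ell_i)},
\end{equation}
and $R'$ clashes with $R$ exactly when $\max_i\ell_i=L$. Fix one of the at most $(L+1)^m$ vectors $(\ell_i)$ with this property. Relabel the factors so that $L=\ell_1\ge\dots\ge\ell_m$, and put $\ell_{m+1}=0$.

Let $r_0=0$, $r_i=\dim\pi_{[i]}(V)$ and $k_i=r_i-r_{i-1}$. As linear functionals on $V$, the coordinates of $x_1,\dots,x_i$ span a space of dimension $r_i$. We can therefore select, successively for $i=1,\dots,m$, exactly $k_i$ of the coordinates of $x_i$, so that the $k$ selected coordinates form a coordinate system on $V$.

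We count the boxes $R'\in\cR$ with the given $(\ell_i)$. The projection of $R'$ to a selected coordinate of $x_i$ is one of $2^{L-\ell_i}$ dyadic intervals of length $2^{-L}$. Fixing all $k$ of these intervals confines a point of $y+V$ to a set of diameter at most $C2^{-L}$, which leaves at most $C$ possibilities for $R'$. So there are at most $C2^{\sum_ik_i(L-\ell_i)}$ such boxes. By \eqref{eq:conditional}, they contribute at most
\[
C\,2^{\sum_i(k_i-\alpha)(L-\ell_i)}=C\,2^{(k-m\alpha)L}\,2^{-\sum_i(k_i-\alpha)\ell_i}
\]
to the left side of \eqref{eq:few}. Summation by parts gives
\[
\sum_{i=1}^m(k_i-\alpha)\ell_i=\sum_{i=1}^m(r_i-\alpha i)(\ell_i-\ell_{i+1})\ge\delta\ell_1=\delta L,
\]
and \eqref{eq:few} follows.

\emph{Step 3: there is a large matching.} This is the Caro--Wei argument. Order the retained members of $\cR$ uniformly at random, and keep each one that precedes all the others it clashes with. The kept boxes form a matching, and a retained box $R$ is kept with probability $1/\deg R$. Thus $X$ is at least the sum of $1/\deg R$ over the retained $R\in\cR$. By Jensen's inequality, \eqref{eq:many} and \eqref{eq:few},
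\[
\EE X\ge\sum_{R\in\cR}\frac{\PP(R\text{ is retained})}{\EE(\deg R\mid R\text{ is retained})}\ge\frac{c\,2^{\delta L}}{(L+1)^m}.
\]
This exceeds $3$ when $L$ is large.
\end{proof}

\section{Nonlinear intersections and applications}

\subsection{Proof of the criterion}

Let $F$, $a$ and $V$ be as in Theorem \ref{thm:criterion}. Translation invariance gives $\one\in V$, so Proposition \ref{prop:affine} provides an integer $L$, which is fixed from now on. We only work near $a$, so after taking a chart we may assume that $Y=\R^q$. The map $T=DF(a)$ is onto, and we give $\R^q$ the norm
\[
\|w\|=\min\{|v|:Tv=w\}.
\]
Put $\rho=\tau/4$. Choose a closed cube $W=W_1\times\dots\times W_m\subset\Omega\cap(0,1)^M$, centred at $a$, so small that the $W_i$ are pairwise disjoint and
\begin{equation}\label{eq:linear}
\|F(z)-F(x)-T(z-x)\|\le\rho2^{-L}|z-x|\quad\text{for all }x,z\in W.
\end{equation}
Boxes contained in $W$ have distinct factors.

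Given $t\in\R^q$, call a box $Q\subset W$ of level $n$ \emph{$t$-good} if it contains an $n$-deep point $x$ with $\|F(x)-t\|\le\rho2^{-n}$. Let $\fE(n,t,N)\in\BB_n$ be the event that there is a matching of $N$ retained $t$-good boxes of level $n$.

\begin{lemma}\label{lem:double}
If $\|t'-t\|\le\rho2^{-n}$, then on the event $\fE(n,t,N)$ we have
\[
\PP\bigl(\fE(n+L,t',2N)^c\mid\BB_n\bigr)\le e^{-c_0N},\qquad c_0=2\cdot4^{-dL}.
\]
\end{lemma}

\begin{proof}
Let $Q$ be a $t$-good box of level $n$, and let $x\in Q$ be as in the definition. Since $\|t'-F(x)\|\le2\rho2^{-n}=\tau2^{-n-1}$, there is a point $y=y_Q$ with
\[
T(y-x)=t'-F(x),\qquad|y-x|\le\tau2^{-n-1}.
\]
As $x$ is $n$-deep, $B(y,\tau2^{-n-1})\subset Q$. Every $z\in(y+V)\cap Q$ satisfies $T(z-x)=t'-F(x)$ and $|z-x|\le2^{-n}$, so \eqref{eq:linear} gives $\|F(z)-t'\|\le\rho2^{-n-L}$. Hence all members of $\cR(Q,y_Q)$ are $t'$-good.

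Now condition on $\BB_n$, and fix a matching of $N$ retained $t$-good boxes $Q$ of level $n$. Their $mN$ factors are distinct cubes, so the $N$ variables $X(Q,y_Q)$ are independent. They take values in $[0,2^{dL}]$, and their means are at least $3$ by Proposition \ref{prop:affine}. By \eqref{eq:hoeffding} with $u=N$, their sum is at least $2N$ except with probability $e^{-c_0N}$. Descendants of different boxes $Q$ do not clash, so the union of the $N$ corresponding matchings is a matching.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Choose $N$ so large that
\begin{equation}\label{eq:sum}
\sum_{j=0}^\infty\bigl(3\cdot2^{(j+1)L}\bigr)^q\exp(-c_02^jN)\le\frac12.
\end{equation}
Next, let $n_0$ be so large that $B(a,(3N+2)2^{-n_0})\subset W$. By Lemma \ref{lem:deep} there are $n_0$-deep points $a+\theta_i2^{-n_0}\one$ with $\theta_i\in[3i,3i+1]$, for $i=1,\dots,N$. At all of them $F$ takes the value $F(a)$. The boxes of level $n_0$ which contain them are therefore $F(a)$-good, and they form a matching. They are all retained with positive probability, so
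\[
\PP\bigl(\fE(n_0,F(a),N)\bigr)>0.
\]

Put $n_j=n_0+jL$ and $U=\{t:\|t-F(a)\|\le\rho2^{-n_0}\}$. Let $\Gamma_0=\{F(a)\}$, and for $j\ge1$ let $\Gamma_j$ be a maximal $\rho2^{-n_j}$-separated subset of $U$. For all $j\geq0$, every point of $U$ is within $\rho2^{-n_j}$ of $\Gamma_j$, and comparing volumes shows that $|\Gamma_j|\le(3\cdot2^{jL})^q$. Define
\[
\fC_j=\bigcap_{t\in\Gamma_j}\fE(n_j,t,2^jN)\in\BB_{n_j}.
\]
Apply Lemma \ref{lem:double} to each $t'\in\Gamma_{j+1}$ and a nearest point $t\in\Gamma_j$. Since $\fC_0\cap\fC_j\in\BB_{n_j}$, we get
\[
\PP(\fC_0\cap\fC_j\cap\fC_{j+1}^c)\le\PP(\fC_0)\,|\Gamma_{j+1}|\exp(-c_02^jN).
\]
By \eqref{eq:sum}, all the events $\fC_j$ occur together with probability at least $\PP(\fC_0)/2>0$.

Suppose that they do, and let $t\in U$. For each $j$ there is $x^{(j)}\in A_{n_j}^m\cap W$ with $\|F(x^{(j)})-t\|\le2\rho2^{-n_j}$. The sets $A_n^m\cap W$ are compact and decreasing, so a limit point $x$ of this sequence lies in $A^m\cap W$. It satisfies $F(x)=t$.
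\end{proof}

\subsection{The eight classes of configurations}

Write $u=(x_2-x_1,\dots,x_m-x_1)$. When the points lie in a plane, we identify it with $\CC$ and put $w_j=(x_j-x_1)/(x_2-x_1)$. Table \ref{table} lists a translation-invariant map $F$ for each part of Theorem \ref{thm:patterns}. Its domain $\Omega$ consists of all tuples of distinct points in cases (1), (2), (5), (8), and of all affinely independent tuples in cases (3), (4), (6), (7). In every case $q/m$ is the threshold in the theorem.

\begin{table}[ht]
\begin{tabular}{clll}
\toprule
Case & Points & $F(x)$ & $q$\\
\midrule
(1) & $m$ & $u/|u|_2$, in the unit sphere & $(m-1)d-1$\\
(2) & $m$ & $u$ & $(m-1)d$\\
(3) & $2$ & $|x_2-x_1|_2$ & $1$\\
(4) & $d+1$ & $|\det u|/d!$ & $1$\\
(5) & $3$ & $(|x_2-x_1|_2,\,w_3)$ & $3$\\
(6) & $3$ & the angle at $x_1$ & $1$\\
(7) & $3$ & the angles at $x_1$ and $x_2$ & $2$\\
(8) & $m$ & $(w_3,\dots,w_m)$ & $2m-4$\\
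\bottomrule
\end{tabular}
\vspace{2mm}
\caption{The configuration maps.}\label{table}
\end{table}

\begin{lemma}\label{lem:rank}
Each $F$ in Table \ref{table} is a configuration map. If $s>q/m$, then \eqref{eq:rank} holds at every $a\in\Omega$.
\end{lemma}

\begin{proof}
Once $F$ is known to be a submersion, $s>q/m$ is equivalent to $\dim V=md-q>\alpha m$. Also $d>\alpha$. So it suffices to show that $F$ is a submersion, and that $\dim\pi_I(V)$ equals either $\dim V$ or $d|I|$ for each non-empty $I$.

\emph{Cases \textup{(1), (2), (5), (8)}: two points determine the others.} The first two maps are clearly submersions. So are the other two, since $(x_1,x_2-x_1,w_3,\dots,w_m)$ are coordinates on $\Omega$. The fibre through $a$ is
\[
\{(y+\lambda a_i)_{i=1}^m:y\in\R^d,\ \lambda\in\Lambda\},
\]
where $\Lambda$ is $(0,\infty)$, $\{1\}$, the unit circle in $\CC$, and $\CC\setminus\{0\}$, respectively. Its tangent space $V$ has the same description, with $\Lambda$ replaced by its tangent space at $1$. If $y+\lambda a_i=0$ for two values of $i$, then $\lambda=0$ and $y=0$. Hence $\dim\pi_I(V)=\dim V$ when $|I|\ge2$. When $|I|=1$, translations give $\dim\pi_I(V)=d$.

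\emph{Cases \textup{(3), (4), (6), (7)}: all points but one are free.} We claim that the derivative of $F$ with respect to any single point $x_j$ is onto. In (3) and (4), move $x_j$ perpendicularly to the affine span of the other points. In (7), move it within the plane of the triangle. There $w_3$ is a non-constant M\"obius function of $x_j$, and the two angles $|\arg w_3|$, $|\arg(1-w_3)|$ are local coordinates for $w_3\notin\R$. The map in (6) is a component of the map in (7). This proves the claim, and in particular $F$ is a submersion. If $I\ne[m]$, pick $j\notin I$. Any prescribed $(v_i)_{i\in I}$ extends to a vector of $V$ by a suitable choice of $v_j$, with the remaining components zero. Hence $\dim\pi_I(V)=d|I|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:patterns}, statements \textup{(1)--(8)}]
By Lemma \ref{lem:rank} and Theorem \ref{thm:criterion}, for each $a\in\Omega\cap(0,1)^M$ there is an open set $U_a\ni F(a)$ which is contained in $F[A]$ with positive probability.

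This gives (2) and (5), with the neighbourhood $F^{-1}(U_a)$. In (2) we first translate $a$ slightly, so that it lies in the open unit cube.

In cases (1), (6), (7) and (8), the map $F$ is invariant under homotheties. Lemma \ref{lem:0-1} then shows that $U_a\subset F[A]$ almost surely on $A\ne\varnothing$. By the same invariance the sets $U_a$ cover $F(\Omega)$, and countably many of them suffice. Thus $F[A]=F(\Omega)$ almost surely on $A\neq\varnothing$.

In cases (3) and (4) we have $F(\lambda x)=\lambda^hF(x)$ for $\lambda>0$, with $h=1$ and $h=d$, respectively. Fix $a\in\Omega\cap(0,1)^M$ and put $b=F(a)>0$. The interval $J=[2^{-h}b,b]$ is covered by finitely many of the sets $U_{\lambda a}$ with $\lambda\in[1/2,1]$. Apply Lemma \ref{lem:0-1} to each of them. Almost surely on $A\ne\varnothing$, we get $2^{-hn}J\subset F[A]$ for all large $n$. These intervals cover some $(0,\e)$.
\end{proof}

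\subsection{Optimality of the results}

We use the following properties of packing dimension $\dim_P$ (see \cite[Chapter 5 and Theorem 8.10]{Mattila}). It is monotone and countably stable, it does not increase under Lipschitz maps, non-empty open subsets of $\R^q$ have dimension $q$, and $\dim_P(E^m)\le m\dim_PE$.

\begin{prop}\label{prop:sharp}
Let $F\colon\Omega\to Y$ be a configuration map, with $\dim Y=q$.
\begin{enumerate}[\upshape(i)]
\item If $s\le q/m$, then for each $t\in Y$, almost surely $t\notin F[A]$.
\item For every $E\subset\R^d$ we have $\dim_PF[E]\le m\dim_PE$.
\end{enumerate}
\end{prop}

\begin{proof}
Part (ii) holds because $F$ is locally Lipschitz. For (i), put $k=md-q$, so that $k\le m\alpha$. By the implicit function theorem, $F^{-1}(t)$ is covered by countably many compact sets $K\subset\Omega$, each a Lipschitz image of $[0,1]^k$. Fix such a $K$, and let $Z_n$ be the number of retained boxes of level $n$ that meet it. At most $C2^{kn}$ boxes of level $n$ meet $K$, and for large $n$ each of them has distinct factors. Hence $\EE Z_n\le C2^{(k-m\alpha)n}\le C$ for large $n$. By Fatou's lemma, $\liminf Z_n<\infty$ almost surely.

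Let $\fF$ be the event that $Z_n=0$ for some $n$. It occurs if none of the children of the first factors of the $Z_n$ boxes is open, so
\[
\PP(\fF\mid\BB_n)\ge(1-p)^{2^dZ_n}.
\]
By L\'evy's zero-one law, the left side converges almost surely to the indicator of $\fF$. The right side almost surely does not tend to $0$. Therefore $\PP(\fF)=1$, and on $\fF$ we have $A^m\cap K=\varnothing$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:patterns}, sharpness]
A fixed configuration corresponds to one value of the map $F$ in Table \ref{table}. The only exceptions are (5) and (8), where reflections are allowed and it corresponds to at most two values, related by complex conjugation. So the probabilistic claim follows from Proposition \ref{prop:sharp}(i).

If a set $E$ has one of the properties (1)--(8), then $F[E]$, together with its conjugate in cases (5) and (8), covers a non-empty open subset of $Y$. Hence $\dim_PF[E]=q$, and Proposition \ref{prop:sharp}(ii) gives $\dim_PE\ge q/m$.
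\end{proof}

\subsection{Simplices in higher dimensions}

We finish with an application that is not covered by Theorem \ref{thm:patterns}.

\begin{cor}\label{cor:simplices}
Let $3\le m\le d+1$, and let $\Omega$ be the set of affinely independent $m$-tuples in $\R^d$.
\begin{enumerate}[\upshape(i)]
\item If $s>\frac{m-1}2$ and $a\in\Omega\cap(0,1)^{md}$, then with positive probability every tuple in some neighbourhood of $a$ has an isometric copy in $A$.
\item If $s>\frac{m-1}2-\frac1m$, then almost surely on $A\ne\varnothing$ every tuple in $\Omega$ has a similar copy in $A$.
\end{enumerate}
At or below these thresholds, each fixed tuple almost surely has no such copy.
\end{cor}

\begin{proof}
The map $G(x)=(|x_i-x_j|_2)_{i<j}$ is a submersion on $\Omega$. Indeed, the squared distances are linear coordinates for the Gram matrix $u^{\mathsf T}u$, and $u\mapsto u^{\mathsf T}u$ is a submersion onto the positive definite matrices when the columns of $u$ are independent. Take $F=G$ in (i) and $F=G/|G|_2$ in (ii), so that $q=\binom m2$ and $q=\binom m2-1$, respectively.

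The fibres of $F$ are the orbits of the isometry group in (i), and of the similarity group in (ii). Thus $\pi_I(V)$ is the tangent space to the orbit of $(a_i)_{i\in I}$. For $|I|=1$ it has dimension $d$. For $|I|=j\ge2$, the preceding paragraph with $j$ in place of $m$ shows that it has codimension $\binom j2$ in (i), and $\binom j2-1$ in (ii). So \eqref{eq:rank} requires $s>\frac{j-1}2$ in (i), and $s>\frac{j-1}2-\frac1j$ in (ii). Both bounds are largest for $j=m$. The claims now follow from Theorem \ref{thm:criterion}, Lemma \ref{lem:0-1} and Proposition \ref{prop:sharp}, exactly as in cases (5) and (7).
\end{proof}

\end{document}
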